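\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\As}{As}
\newcommand{\zxz}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Restriction to a subfield of higher index]{Cuspidal part of an automorphic form restricted to a subfield of higher index}
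\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be an \'etale algebra of degree $n$ over a number field $\F$. Let $\phi$ run over a cuspidal or unitary Eisenstein representation of $\GL_2(\E)$, and $f$ over a cuspidal representation $\pi$ of $\GL_2(\F)$. We study the integral
$$\int\limits_{Z_\A\GL_2(\F)\backslash\GL_2(\A_\F)}\phi(g)f(g)dg.$$
For $n=2$ it is identically zero whenever a certain central $L$-value vanishes. We prove that for $n\geq3$ it is never identically zero, except possibly when $\E/\F$ is a field extension of degree at most $34$ with no intermediate field. For $n=2$ we prove that two given cuspidal representations of $\GL_2(\E)$ pair nontrivially with infinitely many common $\pi$. This gives simultaneous non-vanishing for two triple product $L$-functions, with prescribed supercuspidal components of arbitrary level.
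\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a number field with adele ring $\A$, and let $\E$ be an \'etale $\F$-algebra of degree $n$. An automorphic form on $\GL_2(\A_\E)$ can be restricted to $\GL_2(\A)$, and we ask which cusp forms occur in the restriction. To be precise, let $\Pi$ be an automorphic representation of $\GL_2(\A_\E)$ which, on each field factor of $\E$, is either unitary cuspidal or spanned by unitary Eisenstein series. We will call such a $\Pi$ \emph{generic}. Let $\pi$ be a cuspidal representation of $\GL_2(\A)$. We always assume that the central characters satisfy
\begin{equation}\label{central}
\omega_\pi\cdot\omega_\Pi|_{\A^*}=1.
\end{equation}
For $\phi\in\Pi$ and $f\in\pi$, put
\begin{equation}\label{main}
\I(\phi,f)=\int\limits_{Z_\A\GL_2(\F)\backslash\GL_2(\A)}\phi(g)f(g)dg.
\end{equation}
We write $\I(\Pi,\pi)\neq0$ if this is nonzero for some $\phi$ and $f$. The problem is to decide when that happens.

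\subsection{Automorphic integrals and central values}

For $n=2$ the answer is given by $L$-functions. If $\Pi$ is cuspidal, (\ref{main}) is the triple product integral, or its twisted form. By Harris and Kudla \cite{HK} and Ichino \cite{Ichino}, it can be nonzero only if $L(\As\Pi\times\pi,1/2)\neq0$. If $\Pi$ is induced from characters $\chi_1,\chi_2$, Hu \cite{Hu} unfolded (\ref{main}) to a weighted average of Waldspurger's toric periods. He deduced that it can be nonzero only if $L(\pi_\E\otimes\Omega,1/2)\neq0$, where $\Omega(t)=\chi_1(\bar t)\chi_2(t)$. In both cases there are local obstructions as well. So the picture is as follows:

\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$n$ & $\Pi$ & A condition forcing $\I(\Pi,\pi)=0$\\ \hline
$1$ & generic & $\Pi\not\simeq\tilde\pi$\\ \hline
$2$ & cuspidal & $L(\As\Pi\times\pi,1/2)=0$\\ \hline
$2$ & Eisenstein & $L(\pi_\E\otimes\Omega,1/2)=0$\\ \hline
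$\geq3$ & generic & ?\\ \hline
\end{tabular}
\end{center}
\medskip

Integrals as in the last row appear in the height formula of Bruinier, Kudla and Yang \cite{BKY}, which was a motivation for \cite{Hu}. In this range local multiplicity one fails, so there is no Euler product to work with. The Burger--Sarnak method, in the form given by Prasad \cite{Prasad07}, produces \emph{some} $\pi$ with prescribed supercuspidal components in the restriction of a cusp form. It gives no information about a given $\pi$.

The same method shows that one triple product $L$-function $L(\pi_1\times\pi_2\times\pi,1/2)$ is nonzero for infinitely many $\pi$; see \cite{Guan} for an approach by averages. It does not treat two of them at once. Simultaneous non-vanishing is usually obtained from a moment, as in \cite{JN} and \cite{Yang} for Rankin--Selberg $L$-functions. As $\pi$ varies on $\GL_2$, Blomer, Li and Miller \cite{BLM} handled in this way $\GL_4\times\GL_2$ $L$-functions, which have degree $8$. A product of two triple product $L$-functions has degree $16$.

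\subsection{Main results and organization}

Our first result (Theorem \ref{theoA}) says that there is no obstruction, local or global, in the last row of the table. For all $\Pi$ and $\pi$ as above we prove
$$\I(\Pi,\pi)\neq0$$
in each of the following cases:
\begin{enumerate}
\item[(a)] $n\geq3$ and $\E$ is not a field;
\item[(b)] $\E$ is a field, and there is a field strictly between $\F$ and $\E$;
\item[(c)] $n\geq35$.
\end{enumerate}
We expect this for every $n\geq3$, but we have not proved it for field extensions of degree $3\leq n\leq34$ with no intermediate field. For those we only treat Eisenstein series whose parameter lies outside a discrete set (Remark \ref{remgeneric}).

Our second result (Theorem \ref{theoB}) concerns $n=2$. Let $\Pi_1$ be cuspidal and $\Pi_2$ generic, with central characters that agree on $\A^*$. We find infinitely many cuspidal $\pi$ with $\I(\Pi_1,\pi)\neq0$ and $\I(\Pi_2,\pi)\neq0$. They are unramified outside a fixed finite set, and at suitable places their components can be any supercuspidal representations with the right central character. In particular, for any cuspidal $\pi_1,\dots,\pi_4$ on $\GL_2(\A)$ with $\omega_{\pi_1}\omega_{\pi_2}=\omega_{\pi_3}\omega_{\pi_4}$, there are infinitely many cuspidal $\pi$ such that
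$$L(\pi_1\times\pi_2\times\pi,1/2)\,L(\pi_3\times\pi_4\times\pi,1/2)\neq0.$$

Cases (a), (b) and the second result need no estimates. We decompose (\ref{main}) along an intermediate group. The continuous part of the decomposition is nonzero, and the discrete part cannot cancel it. For the second result we use two intermediate groups, and a local calculation carries the non-vanishing from the continuous spectrum of one to the cuspidal spectrum of the other. Comparing two decompositions of one period is the idea of Reznikov \cite{Rez} and Michel and Venkatesh \cite{MV}. The local quantity involved is a tetrahedral symbol in the sense of Venkatesh and Wang \cite{VW}.

For case (c) we average $\phi$ over long horospheres against a character, and prove an asymptotic formula for (\ref{main}). The main term comes from a peak of the Whittaker function, a source of large values familiar from Templier's work \cite{Templier}. For the remainder we adapt to $p$-adic groups the rescaling argument of Flaminio, Forni and Tanis \cite{FFT} for twisted horocycle integrals.

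Section 2 reviews Whittaker functions and the continuous spectrum. Section 3 contains the global analysis, and settles (a) and (b). Sections 4, 5 and 6 are local. The first of them is used for Theorem \ref{theoB}, and the other two for case (c), which is treated in Section 7. The main theorems are assembled in Section 8.

\section{Whittaker functions and the continuous spectrum}

\subsection{Whittaker functions}

Fix a nontrivial character $\psi$ of $\F\backslash\A$. For an \'etale $\F$-algebra $\K$, put $\psi_\K=\psi\circ\tr_{\K/\F}$ and
$$X_\K=Z(\A_\K)\GL_2(\K)\backslash\GL_2(\A_\K).$$
For a place $v$ of $\F$, put $\K_v=\K\otimes\F_v$. Let $B$ be the upper triangular Borel subgroup and $N$ its unipotent radical. We write
$$n(x)=\zxz{1}{x}{0}{1},\qquad \bar n(x)=\zxz{1}{0}{x}{1},\qquad a(y)=\zxz{y}{0}{0}{1},\qquad w_0=\zxz{0}{-1}{1}{0}.$$
Absolute values are the normalized ones. The height is $\hgt(zn(x)a(y)\kappa)=|y|$, for $z$ central and $\kappa$ in the standard maximal compact subgroup. We denote right translation by $R$ and the constant term of $\phi$ by $\phi_N$. Positive constants that depend only on the Haar measures are omitted.

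An Eisenstein representation is induced from unitary Hecke characters $\chi_1,\chi_2$. It is realized by the Eisenstein series $E(g,s)$ at $s=0$, or by their derivatives at $s=0$ when $\chi_1=\chi_2$. Vectors are always finite sums of pure tensors of smooth vectors. If $\E$ is a field and $\phi\in\Pi$ is a nonzero pure tensor, then
$$\phi(g)=\phi_N(g)+\sum_{\nu\in\E^*}W(a(\nu)g),\qquad W=\prod_wW_w\neq0,$$
where $W$ is the Whittaker function for $\psi_\E$. We will use the following standard facts.

\begin{enumerate}
\item[(W1)] The Kirillov model $\{y\mapsto W_w(a(y))\}$ contains $C_c^\infty(\E_w^*)$, and the inner product of $L^2(\E_w^*)$ is invariant. At a finite place, the vectors in $C_c^\infty(\E_w^*)$ are killed by every $N(\E_w)$-invariant functional. See \cite{JL}, \cite{JS}.
\item[(W2)] The exponents of $\Pi_w$ are at most $7/64$ in absolute value \cite{BB}. So for every $M$,
$$W_w(a(y)\kappa)\ll\min(|y|^{3/8},|y|^{-M}),$$
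uniformly for $\kappa$ in a compact set. At a finite place this function vanishes for large $|y|$. In the unramified case, $|W_w(a(\varpi_w^i))|\leq(i+1)q_w^{-25i/64}$.
\item[(W3)] For $y\in\A_\E^*$, $\kappa$ in a compact set and any $M$,
$$\sum_{\nu\in\E^*}|W(a(\nu y)\kappa)|^2(1+\|\nu y\|_\infty)^M\ll1+|y|^{-\epsilon},$$
where $\|\cdot\|_\infty$ is a norm of the archimedean component. For cusp forms this is Parseval's identity on $\E\backslash\A_\E$, applied to derivatives of $\phi$. For Eisenstein series it follows from the divisor bound.
\item[(W4)] The integral of $|\phi|^2$ over $\{g\in X_\E:\max_\gamma\hgt(\gamma g)\leq Y\}$ is $O(Y^\epsilon)$.
\end{enumerate}

\subsection{The continuous spectrum}

Let $\K$ be a number field and $\omega$ a unitary Hecke character of $\K$. Let $L^2(\omega)$ be the usual $L^2$-space on $X_\K$ with central character $\omega$. Let $\Sch(\omega)$ be the subspace of smooth functions that are rapidly decreasing together with all their derivatives. For a Hecke character $\chi$, let $I(\chi)$ be the representation unitarily induced from $(\chi,\omega\chi^{-1})$. By a \emph{line} we mean a set $\{\chi|\cdot|^{it}:t\in\mathbb{R}\}$ with $\chi$ unitary.

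For $\Psi\in\Sch(\omega)$, define $\hat\Psi(\chi)\in I(\chi)$ by
\begin{equation}\label{hat}
\hat\Psi(\chi)(g)=\int\limits_{\K^*\backslash\A_\K^*}\Psi_N(a(y)g)\chi^{-1}(y)|y|^{-1/2}d^*y.
\end{equation}
This converges when the real part of $\chi$ is less than $-1/2$. It is adjoint to the formation of Eisenstein series, so it has a meromorphic continuation which is analytic on every line. We use the same notation for the central character $\omega^{-1}$. For $\Psi'\in\Sch(\omega^{-1})$, the Plancherel formula \cite{GJ} reads
\begin{equation}\label{planch}
\int_{X_\K}\Psi\Psi'=(\text{discrete part})+\int\big(\hat\Psi(\chi),\hat\Psi'(\chi^{-1})\big)d\chi.
\end{equation}
Here $\chi$ runs over the unitary characters, and the integrand is invariant under $\chi\mapsto\omega\chi^{-1}$.

\begin{lem}\label{lemclosure}
Let $U\subset\Sch(\omega)$ be a $\GL_2(\A_\K)$-stable subspace. Suppose that for every line there is $\Psi\in U$ such that $\hat\Psi$ is not identically zero on it. Then the closure of $U$ contains the continuous spectrum $L^2_{\rm cont}(\omega)$.
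\end{lem}

\begin{proof}
The space $L^2_{\rm cont}(\omega)$ is disjoint from the discrete spectrum. It is the direct integral of the $I(\chi)$, for $\chi$ modulo $\chi\mapsto\omega\chi^{-1}$, and these are irreducible and pairwise inequivalent. So the closure of $U$ is the sum of a discrete part and the direct integral over a measurable set $\Xi$. Every $\hat\Psi$ vanishes almost everywhere outside $\Xi$. By analyticity, the complement of $\Xi$ has measure zero.
\end{proof}

\begin{lem}\label{lemsep}
Let $S\subset\Sigma$ be finite sets of places of $\K$, with $S$ containing the archimedean places. Assume that
\begin{equation}\label{star}
\text{a Hecke character unramified outside $\Sigma$ and trivial on $\K_S^*$ is trivial.}
\end{equation}
Let $\Psi_j\in\Sch(\omega)$ and $\Psi_j'\in\Sch(\omega^{-1})$ be finitely many functions, all spherical outside $\Sigma$. If $\sum_j\int R(g)\Psi_j\cdot\Psi_j'=0$ for all $g\in\GL_2(\K_S)$, then $\sum_j(\hat\Psi_j(\chi),\hat\Psi_j'(\chi^{-1}))=0$ for all unitary $\chi$.
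\end{lem}

\begin{proof}
We work in the subspace of $L^2(\omega)$ that is spherical outside $\Sigma$, so all characters may be assumed unramified outside $\Sigma$. The hypothesis remains true when $R(g)$ is replaced by any operator in the von Neumann algebra generated by $\GL_2(\K_S)$. This algebra contains the spectral projections attached to Borel subsets of the unitary dual of $\GL_2(\K_S)$.

We claim that, apart from countably many $\chi$, the representation $I(\chi)_S$ does not occur in the discrete spectrum, and $I(\chi')_S\simeq I(\chi)_S$ implies $\chi'\in\{\chi,\omega\chi^{-1}\}$. The first part is clear. For the second, at each place of $S$ the character $\chi'$ agrees with $\chi$ or with $\omega\chi^{-1}$. If one alternative holds at all these places, we apply (\ref{star}). Otherwise $\chi^2\omega^{-1}$ is a quotient of two Hecke characters, each trivial at some place. There are only countably many such characters, and the claim follows.

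So for every Borel set $\Xi$ stable under $\chi\mapsto\omega\chi^{-1}$, the projection to the direct integral over $\Xi$ lies in the von Neumann algebra. By (\ref{planch}), the function in the lemma has integral zero over every such $\Xi$. It is continuous, hence zero.
\end{proof}

\section{Global analysis}

\subsection{The continuous part of a restriction}

\begin{prop}\label{propcont}
Let $\E$ be an \'etale algebra of degree at least $2$ over a number field $\K$. Let $\Pi$ be a generic representation of $\GL_2(\A_\E)$, and put $\omega=\omega_\Pi|_{\A_\K^*}$. Let $U$ consist of the restrictions to $\GL_2(\A_\K)$ of elements of $\Pi$ that belong to $\Sch(\omega)$. Then $U$ satisfies the hypothesis of Lemma \ref{lemclosure}.
\end{prop}

\begin{proof}
Fix a unitary $\chi$. Since the degree is at least $2$, there is $\nu_0\in\E^*$ with $\tr_{\E/\K}\nu_0=0$. Let $S$ be a finite set of places of $\K$ containing the archimedean places and at least one finite place, outside which all data are unramified and $\nu_0$ is a unit. Let $O$ be a small compact neighborhood of $1$ in $\E_S^*$. By (W1) we can pick a pure tensor $\phi$, spherical outside $S$, whose Kirillov function at $S$ is nonnegative, supported in $\nu_0O$ and positive at $\nu_0$. Again by (W1), the constant term of each factor of $\phi$ vanishes on the diagonal torus. So for $y\in\A_\K^*$,
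$$c(y):=\int\limits_{\K\backslash\A_\K}\phi(n(x)a(y))dx=\sum_{\nu\in\E^*,\ \tr_{\E/\K}\nu=0}W(a(\nu y)).$$

Let $\A_\K^1$ be the group of ideles of norm one, and let $y$ run over a compact subset of it which maps onto $\K^*\backslash\A_\K^1$. The nonzero terms then have $\nu$ in a finite set, which does not grow as $O$ shrinks. If $\nu\notin\nu_0\K^*$, then $\nu$ is outside the closed set $\nu_0\K_S^*$, and it contributes nothing once $O$ is small. Thus
$$\int\limits_{\K^*\backslash\A_\K^1}c(y)\chi^{-1}(y)d^*y=\int\limits_{\A_\K^1}W(a(\nu_0y))\chi^{-1}(y)d^*y.$$
On the support, $y_S$ is close to $1$. The component $y^S$ is integral with norm close to $1$, so it is a unit. Hence the integral has positive real part. The function $c$ vanishes for large $|y|$ and has moderate growth for small $|y|$. So its Mellin transform, as in (\ref{hat}) for the characters $\chi|\cdot|^s$, converges in a left half plane and is not identically zero.

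It remains to get rapid decrease. Let $T_u$ be the Hecke operator of $\GL_2(\K_u)$ at a place $u\notin S$. On functions that are left $N(\A_\K)$-invariant and spherical at $u$, it acts by a combination of left translations by diagonal matrices. The constant term of $\phi$ along $N(\A_\E)$ is finite under such translations. So its restriction to $\GL_2(\A_\K)$ is killed by $P(T_u)$ for a nonzero polynomial $P$. An automorphic form differs from its constant term by a rapidly decreasing function on a Siegel set of $\GL_2(\A_\K)$. Therefore the restriction of $P(T_u)\phi$ lies in $U$. Applying $P(T_u)$ multiplies the Mellin transform by $P(\lambda(s))$, where $\lambda(s)$ is the eigenvalue of $T_u$ on $I(\chi|\cdot|^s)$. This is a nonconstant function of $s$, so the product is not identically zero.
\end{proof}

\subsection{Unfolding}

Let $\K=\F(\alpha)$ be a field of degree at least $2$ over $\F$, and put $\gamma_0=\bar n(\alpha)$. For $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(\A)$, the matrix $\gamma_0h\gamma_0^{-1}$ is upper triangular if and only if $a\alpha+c=\alpha(b\alpha+d)$. If $[\K:\F]\geq3$, this means that $h$ is central. If $[\K:\F]=2$, it defines a torus isomorphic to $\A_\K^*$ via $t=b\alpha+d$, and then $\gamma_0h\gamma_0^{-1}$ has diagonal entries $\bar t,t$. The quadratic case is the computation in \cite[Section 4]{Hu}.

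Put $B_0=Z(\A_\K)N(\A_\K)B(\K)$, and let $B_1$ be the subgroup of $B(\A_\K)$ of elements of height one. Let $B'$ be one of these two groups, and $\chi'$ a unitary character of $B'$ trivial on $N(\A_\K)B(\K)$. We say $\Phi$ has \emph{type $\chi'$} if $\Phi(bg)=\chi'(b)\Phi(g)$ for $b\in B'$ and $\Phi$ is compactly supported modulo $B'$. For such $\Phi$, put
$$\theta_\Phi(g)=\sum_{\gamma\in B(\K)\backslash\GL_2(\K)}\Phi(\gamma g).$$
If $\Phi$ is bounded, then $\theta_\Phi$ is bounded and compactly supported on $X_\K$.

\begin{lem}\label{lemunfold}
Let $J=\GL_2(\A)\cap\gamma_0^{-1}B'\gamma_0$. Let $f\neq0$ be a bounded continuous function on $\GL_2(\F)\backslash\GL_2(\A)$ with $\chi'(\gamma_0t\gamma_0^{-1})f(th)=f(h)$ for all $t\in J$. Then $\int_{X_\F}\theta_\Phi f\neq0$ for some smooth $\Phi$ of type $\chi'$.
\end{lem}

\begin{proof}
The functional $\Phi\mapsto\int\theta_\Phi f$ is given by a Radon measure, so it is enough to find a bounded Borel $\Phi$. Let $C\subset\GL_2(\A)$ be a compact neighborhood of a point where $f\neq0$. Put
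$$\Phi(b\gamma_0h)=\chi'(b)\overline{f(h)}\quad\text{for }b\in B',\ h\in JC,$$
and $\Phi=0$ elsewhere. This is well defined by the assumption on $f$.

Suppose $\Phi(\gamma h)\neq0$ with $\gamma\in\GL_2(\K)$ and $h\in\GL_2(\A)$. The condition that $\gamma_0h'\gamma^{-1}$ be upper triangular is a linear system over $\F$ for the matrix $h'$. It has an invertible solution over $\A$, hence one over $\F$. So $\gamma\in B(\K)\gamma_0\GL_2(\F)$. Unfolding over this one orbit gives the integral of $|f|^2$ over $Z_\A(J\cap\GL_2(\F))\backslash JC$, which is positive.
\end{proof}

\begin{prop}\label{propab}
In cases {\rm(a)} and {\rm(b)} of the introduction, $\I(\Pi,\pi)\neq0$.
\end{prop}

\begin{proof}
In case (a), write $\E=\E_1\times\E_2$ with $\deg\E_1\geq2$ and $\deg\E_2\geq1$, and accordingly $\Pi=\Pi_1\boxtimes\Pi_2$. Apply Proposition \ref{propcont} over $\F$ to $\Pi_1$, and to the representation $\Pi_2\boxtimes\pi$ for the algebra $\E_2\times\F$. We get spaces $U_1\subset\Sch(\omega)$ and $U_2\subset\Sch(\omega^{-1})$ whose closures contain the continuous spectrum. So the pairing $\int_{X_\F}$ is nonzero on $U_1\times U_2$.

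In case (b), let $\F\subsetneq\K\subsetneq\E$, and let $U\subset\Sch(\omega)$ be as in Proposition \ref{propcont}. Fix a nonzero $f\in\pi$ and put $\lambda(\Psi)=\int_{X_\F}\Psi f$. Suppose that $\lambda$ vanishes on $U$. For $\beta\in C_c^\infty(\GL_2(\A_\K))$ we have $R(\beta)\Psi(g)\ll\hgt(g)^{1/2}\|\Psi\|_2$ on a Siegel set. As $f$ is rapidly decreasing, $\lambda\circ R(\beta)$ is a bounded functional on $L^2(\omega)$. It vanishes on $U$, hence on $L^2_{\rm cont}(\omega)$. It also vanishes on the one dimensional representations, because $f$ is cuspidal. So it vanishes on every $\theta_\Phi$, since these are orthogonal to cusp forms. Letting $\beta$ run through an approximate identity, we get $\lambda(\theta_\Phi)=0$.

Now take $B'=B_0$, with $\chi'$ equal to $\omega$ on the center. Then $J\subset Z_\A\GL_2(\F)$. This is clear if $[\K:\F]\geq3$. In the quadratic case, $\bar t/t\in\K^*$ implies $t\in\A^*\K^*$ by Hilbert's Theorem 90. So Lemma \ref{lemunfold} applies, and we have a contradiction.
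\end{proof}

\begin{rem}\label{remgeneric}
Let $\E$ be any field of degree $n\geq3$ over $\F$, and let $\chi_1,\chi_2$ be unitary Hecke characters of $\E$ with $\omega_\pi\cdot(\chi_1\chi_2)|_{\A^*}=1$. Lemma \ref{lemunfold} applies with $\K=\E$, $B'=B_1$ and $\chi'=(\chi_1,\chi_2)$. By Mellin inversion, $\theta_\Phi$ is a contour integral of Eisenstein series $E(g,s)$ attached to these characters. So for some section, $\I(E(\cdot,s),f)$ is a nonzero meromorphic function of $s$. For $n=2$ this can fail, by \cite[Corollary 4.4]{Hu}.
\end{rem}

\subsection{Poincar\'e series for a quadratic field}\label{secpoin}

Let $\E=\F(\sqrt D)$ be a field, and $\omega$ a unitary Hecke character of $\E$ trivial on $\A^*$. Consider smooth functions $\beta$ on $\GL_2(\A_\E)$ satisfying
$$\beta(zhg)=\omega^{-1}(z)\beta(g)\quad\text{for }z\in Z(\A_\E),\ h\in\GL_2(\A),$$
with compact support modulo these groups. Let $\mathcal C=\otimes_v\mathcal C_v$ be the span of the factorizable ones. Put
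$$P_\beta(g)=\sum_{\gamma\in\PGL_2(\F)\backslash\PGL_2(\E)}\beta(\gamma g).$$
The map $\gamma\mapsto\bar\gamma^{-1}\gamma$ is injective on these cosets, and $\beta(\gamma g)\neq0$ confines $\bar g^{-1}\bar\gamma^{-1}\gamma g$ to a compact subset of $\PGL_2(\A_\E)$. So $P_\beta$ has uniform moderate growth. For $\Psi\in\Sch(\omega)$ we have
\begin{equation}\label{poin}
\int_{X_\E}\Psi P_\beta=\int\limits_{\PGL_2(\A)\backslash\PGL_2(\A_\E)}\beta(g)\int_{X_\F}\Psi(hg)\,dh\,dg.
\end{equation}

\begin{prop}\label{proppoin}
Let $S_0$ be a finite set of finite places which split in $\E$ and at which $\omega$ is unramified. There exist a unitary Hecke character $\chi$ of $\E$, a finite place $u\notin S_0$ and an idempotent $e$ in the Bernstein center of $\GL_2(\E_u)$ such that:
\begin{enumerate}
\item[(i)] $\chi$ is unramified above $S_0$, and $\chi(t/\bar t)=\omega(t)$ for $t\in\A_\E^*$;
\item[(ii)] $P_\beta\in\Sch(\omega^{-1})$ for all $\beta\in e\,\mathcal C$;
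\item[(iii)] for some $\beta\in e\,\mathcal C$, $\hat P_\beta$ is not identically zero on the line through $\chi^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $t\mapsto t/\bar t$ embeds the compact group $\E^*\A^*\backslash\A_\E^*$ into $\E^*\backslash\A_\E^*$. So there is a $\chi$ with $\chi(t/\bar t)=\omega(t)$. We are free to multiply it by $\eta\circ\mathrm{N}_{\E/\F}$, where $\eta$ is a Hecke character of $\F$ whose restrictions to finitely many local unit groups are arbitrary. For $v\in S_0$, the two components of $\chi$ above $v$ agree on units. So we can arrange (i), and also that $\chi$ is nontrivial on the units $O_u^*$ of $\F_u$, for a chosen inert place $u$.

Let $e$ be the idempotent of the Bernstein component \cite{Ber} containing the contragredient of $I(\chi)_u$. On the Jacquet module of any representation in this component, $a(O_u^*)$ acts through the characters $\chi^{\pm1}$. In particular it has no nonzero coinvariants.

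The space $\GL_2(\F)\backslash\GL_2(\E)/B(\E)$ has two elements, represented by $1$ and $\gamma_0^{-1}$, where $\gamma_0=\bar n(\sqrt D)$. For $h\in\GL_2(\A)$, the bottom row $(x,y)$ of $\gamma_0h$ satisfies $x\bar y-\bar xy=2\sqrt D\det h$. Hence $\hgt(\gamma_0h)$ is bounded, and the second double coset contributes nothing to $P_\beta(g)$ when $\hgt(g)$ is large. For such $g$ we get
$$(P_\beta)_N(g)=\sum_{\nu\in\F^*\backslash\E^*}\ \int\limits_{\A\backslash\A_\E}\beta(n(x)a(\nu)g)dx,$$
which is left invariant under $a(O_u^*)$. If $\beta\in e\,\mathcal C$, it must therefore vanish. A function of uniform moderate growth differs from its constant term by a rapidly decreasing function \cite[I.2.12]{MW}. This proves (ii).

By (i), Lemma \ref{lemunfold} applies with $f=1$, $B'=B_1$ and $\chi'=(\chi,\omega\chi^{-1})$. Then (\ref{poin}) gives $\beta\in\mathcal C$ with $\int\theta_\Phi P_\beta\neq0$. The function $\theta_\Phi$ belongs to the Bernstein component of $I(\chi)_u$, so we may replace $\beta$ by $e\beta$. Unfolding $\theta_\Phi$ shows that $\int_{\E^*\backslash\A_\E^1}(P_\beta)_N(a(y)g)\chi(y)d^*y\neq0$ for some $g$. Now (iii) follows by Mellin inversion.
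\end{proof}

\section{Local calculation at split unramified places}

In this section $\F$ is a non-archimedean local field, and $K$ is the standard maximal compact subgroup of $\GL_2(\F)$. Let $\pi_i=\pi(\mu_i,\mu_i')$, $1\leq i\leq4$, be unramified local components of generic representations. Suppose their central characters satisfy $\omega_1\omega_2\omega_3\omega_4=1$.

For an unramified character $\eta$, let $\sigma_\eta=\pi(\eta,\omega_1\omega_3\eta^{-1})$. Realize $\pi_1,\pi_2$ in their Whittaker models for $\psi$, and $\pi_3,\pi_4$ in those for $\bar\psi$. Define equivariant maps $A_\eta:\pi_1\otimes\pi_3\to\sigma_\eta$ and $B_\eta:\pi_2\otimes\pi_4\to\tilde\sigma_\eta$ by
\begin{align*}
A_\eta(W_1\otimes W_3)(g)&=\int_{\F^*}W_1W_3(a(y)g)\,\eta^{-1}(y)|y|^{-1/2}d^*y,\\
B_\eta(W_2\otimes W_4)(g)&=\int_{\F^*}W_2W_4(a(y)g)\,\eta(y)|y|^{-1/2}d^*y.
\end{align*}
For unitary $\eta$ they converge by (W2) and are nonzero by (W1). By Prasad's uniqueness of trilinear forms \cite{Prasad90}, they are then the only such maps up to scalars. Let $\mathcal L_\eta=\int_KA_\eta B_\eta$ be the resulting invariant functional on $\pi_1\otimes\pi_2\otimes\pi_3\otimes\pi_4$. Its value on a fixed vector is a rational function of $\eta(\varpi)$.

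Recall that in a smooth representation with a central character, the isotypic part of a supercuspidal representation is a direct summand, and that the splitting is functorial.

\begin{prop}\label{prop6j}
Suppose that $\mu_1(\varpi)+\mu_1'(\varpi)\neq0$. Let $\tau$ be any supercuspidal representation with central character $\omega_1\omega_2$. There exist $x$ in the $\tau$-isotypic part of $\pi_1\otimes\pi_2$, and $x'$ in the $\tilde\tau$-isotypic part of $\pi_3\otimes\pi_4$, such that $\mathcal L_\eta(x\otimes x')\neq0$ for all but finitely many $\eta$.
\end{prop}

We will compute the rational function at one of its poles. For this we need a lemma, in which $\pi_1$ is taken in its induced model.

\begin{lem}\label{lemproduct}
The image of the map $\Phi_1\otimes W_2\mapsto\Phi_1W_2$ on $\pi_1\otimes\pi_2$ contains the Whittaker model of $\tau$ for $\psi$.
\end{lem}

\begin{proof}
Let $W_\tau$ be in that model and $\kappa\in K$. The function $y\mapsto W_\tau(a(y)\kappa)$ has compact support in $\F^*$. By (W1) there is $W_2$ with
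$$\mu_1(y)|y|^{1/2}W_2(a(y)\kappa)=W_\tau(a(y)\kappa).$$
If $\Phi_1(\kappa)=1$, then $\Phi_1W_2=W_\tau$ on $B\kappa K'$, for a small open subgroup $K'$. We may multiply $\Phi_1$ by any locally constant function on $B\backslash\GL_2$. A partition of unity on this compact space finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop6j}]
For small $|y|$, the description of the Kirillov model in \cite{JL} gives
$$W_1(a(y)g)=|y|^{1/2}\begin{cases}\mu_1(y)\Phi_1(g)+\mu_1'(y)\Phi_1'(g),&\text{if }\mu_1\neq\mu_1',\\ \mu_1(y)\big(v(y)\Phi_1(g)+\Phi_1'(g)\big),&\text{if }\mu_1=\mu_1',\end{cases}$$
where $v(y)$ is the valuation. The map $W_1\mapsto\Phi_1$ is nonzero and equivariant, so it is an isomorphism onto the induced model. The same holds for $\pi_3$.

In the expansion of $W_1W_3$, the character $\mu_1\mu_3$ can come from another pair of characters only if $\mu_1\neq\mu_1'$ and $\mu_1\mu_3=\mu_1'\mu_3'$. In that case interchange $\mu_3$ and $\mu_3'$. If the coincidence persisted, we would get $\mu_1(\varpi)=-\mu_1'(\varpi)$, which is excluded. So we may assume that it does not occur.

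Then $A_\eta$ has a pole at $\eta_0=\mu_1\mu_3|\cdot|^{1/2}$, and its leading Laurent coefficient is a nonzero multiple of the map $W_1\otimes W_3\mapsto\Phi_1\Phi_3$. By (W2), the integral $B_\eta$ converges absolutely near $\eta_0$. So the Laurent coefficient of $\mathcal L_\eta$ of the same order is a nonzero multiple of
\begin{equation}\label{residue}
\int_K\Phi_1\Phi_3(\kappa)\int_{\F^*}W_2W_4(a(y)\kappa)\,\mu_1\mu_3(y)\,d^*y\,d\kappa=\int\limits_{ZN\backslash\GL_2(\F)}(\Phi_1W_2)(\Phi_3W_4).
\end{equation}

Fix a nonzero Whittaker function $W_\tau$ of $\tau$. By Lemma \ref{lemproduct} it is the image of some $x\in\pi_1\otimes\pi_2$, and we may replace $x$ by its $\tau$-isotypic component. In the same way, $\overline{W_\tau}$ is the image of a $\tilde\tau$-isotypic $x'\in\pi_3\otimes\pi_4$. On $x\otimes x'$, the functional (\ref{residue}) equals $\int|W_\tau|^2>0$. So $\mathcal L_\eta(x\otimes x')$ is a nonzero rational function.
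\end{proof}

\section{Local calculation at general non-archimedean places}

In this section and the next, $n\geq7$. Fix a place $v$ of $\F$. Let $W$ and $W'$ be Whittaker functions of $\Pi_v$ and $\pi_v$, for $\psi_\E$ and $\psi$ respectively. For $\nu\in\E_v^*$ with $\tr\nu\neq0$, define
\begin{equation}\label{Lambda}
\Lambda_v(\nu;W,W')=\int\limits_{ZN\backslash\GL_2(\F_v)}W(a(\nu)h)\,W'(a(-\tr\nu)h)\,dh.
\end{equation}
By (W2), the integral converges absolutely and is continuous in $\nu$. These integrals will be the Euler factors of the main term in Section 7.

Now let $v$ be finite, with uniformizer $\varpi$ and $q=|\varpi|^{-1}$. Let $O_F$ and $O_E$ be the rings of integers of $\F_v$ and $\E_v$, with $\Vol(O_E)=1$. Let $\|\cdot\|$ be a norm on the $\F_v$-vector space $\E_v$, and put $|\cdot|_\E=\prod_{w|v}|\cdot|_w$. Fix $\nu$, $W'$ and a pure tensor $W$. For large $k$, put $T=q^k$ and
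\begin{equation}\label{Wk}
W_k(g)=\int_{O_E}W(gn(x)a(\varpi^k))\psi_\E(-\varpi^{-k}\nu x)dx,\qquad W_k'(g)=W'(ga(\varpi^k)).
\end{equation}

\begin{prop}\label{proppeak}
There is a constant $\mathfrak S>0$ such that, as $k\to\infty$,
$$T^3\Lambda_v(\nu;W_k,W_k')\longrightarrow\mathfrak S\,W(a(\nu))W'(a(-\tr\nu)).$$
In particular the functional $\Lambda_v(\nu;\cdot,\cdot)$ is nonzero for every $\nu$.
\end{prop}

We recall two elementary facts about $\int\psi_\E(\varphi(x))dx$, where $\varphi$ is analytic on a ball of radius $r$ in $\E_w$.
\begin{enumerate}
\item[(S1)] If $|\varphi(x)-\varphi(x')|=\lambda|x-x'|$ and $\lambda r$ is large, the integral is zero. Indeed $\varphi$ carries Haar measure to Haar measure on a ball of radius $\lambda r$.
\item[(S2)] Suppose the Taylor coefficients $\varphi_i$ satisfy $|\varphi_2|=\lambda$, and $|\varphi_i|r^{i-2}$ is a sufficiently small multiple of $\lambda$ for all $i\geq3$. Then the integral is $O(\lambda^{-1/2})$. To see this, cut into balls of radius $\asymp\lambda^{-1/2}$, on which the phase is linear. Only those with $|\varphi'|\ll\lambda^{1/2}$ contribute, and there are $O(1)$ of them.
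\end{enumerate}

Fix a sufficiently large integer $m$. In particular $W$ and $W'$ are invariant under the principal congruence subgroup of level $\varpi^m$. Up to left multiplication by $B(O_F)$, an element $\kappa\in\GL_2(O_F)$ is of one of two kinds:
\begin{enumerate}
\item[(1)] $\kappa=\bar n(c)$ with $c\in\varpi^mO_F$. We then put $\rho=\max(|c|,T^{-1})$.
\item[(2)] The lower left entry of $\kappa$ is not in $\varpi^mO_F$. We then put $\rho=1$.
\end{enumerate}

\begin{lem}\label{lempeak}
Let $y\in\E_v^*$ and $z=\varpi^ky$. In both cases $W_k(a(y)\kappa)$ vanishes unless $\|z-\nu\|\ll\rho$, and
$$W_k(a(y)\kappa)\ll(T\rho)^{-n/2}|z|_\E^{1/4}.$$
In case {\rm(1)} we have
\begin{equation}\label{case1}
W_k(a(y)\bar n(c))=W(a(z))\int_{O_E}\psi_\E\Big(\varpi^{-k}\Big(\frac{zx}{1+cx}-\nu x\Big)\Big)dx,
\end{equation}
and this vanishes unless $|z|_w=|\nu|_w$ for all $w$.
\end{lem}

\begin{proof}
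Formula (\ref{case1}) follows from
$$\bar n(c)n(x)=n\Big(\frac{x}{1+cx}\Big)\zxz{(1+cx)^{-1}}{0}{c}{1+cx}.$$
The factor $W(a(z))$ forces $\|z\|\ll1$. The integral is a product over $w$, and the difference quotient of its phase is $\varpi^{-k}\big(z(1+cx)^{-1}(1+cx')^{-1}-\nu\big)$. By (S1) it vanishes unless $\|z-\nu\|\ll\rho$, with a constant independent of $m$. As $m$ and $k$ are large, this gives $|z|_w=|\nu|_w$. If $|c|>T^{-1}$, we can apply (S2) at each $w$ with $\lambda\asymp|\varpi^{-k}c|_w$. Otherwise we use the trivial bound. This settles case (1).

In case (2), let $(c,d)$ be the bottom row of $\kappa$. By the Bruhat decomposition,
$$|W_k(a(y)\kappa)|=T^{-n}\Big|\int_{\mathcal B}W(a(Y)w_0n(x))\psi_\E(-\nu x)dx\Big|,$$
where $Y=\varpi^{-2k}zc^{-2}\det\kappa$ and $\mathcal B=\varpi^{-k}(d/c+O_E)$. It is enough to show that the factor at $w$ of this integral is $O(|Y|_w^{1/4})$, and is zero unless $|Y|_w\ll|\varpi^{-2k}|_w$.

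Let $C$ be a large constant. For the range $|x|\leq C$, both claims follow from (W2). For $|x|>C$ the integrand is
$$\omega_\Pi(x)W_w(a(Yx^{-2}))\,\psi_\E(-Y/x-\nu x).$$
This range is a union of cosets $x_0(1+\varpi^mO_w)$, and the first two factors are constant on each. If $|Yx_0^{-2}|\neq|\nu|$, the coset contributes zero by (S1). There are $O(1)$ other cosets, and they have $|Y|\asymp|x_0|^2\ll|\varpi^{-2k}|$. By (S2), each contributes $O(|Yx_0^{-3}|^{-1/2})=O(|Y|^{1/4})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proppeak}]
In (\ref{Lambda}) write $h=a(\varpi^{-k}s)\kappa$, so that $dh=T^{-1}|s|^{-1}d^*s\,d\kappa$. The function $W'$ is bounded. By Lemma \ref{lempeak}, the $\kappa$ of the second kind contribute $O(T^{-1-n/2})$, even with absolute values.

For the first kind, $s$ is a unit and $d\kappa$ becomes $dc$. Substitute $s=1+\varpi^k\xi$ and $c=\varpi^k\zeta$, which gives a factor $T^{-2}$. The integrand is then $O(\max(1,|\zeta|)^{-n/2})$ and is supported on $|\xi|\ll\max(1,|\zeta|)$. This majorant is integrable. So this part is $O(T^{-3})$ with absolute values. By (\ref{case1}) and dominated convergence, we get the stated limit with
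$$\mathfrak S=\int_{\F_v^2}\int_{O_E}\psi\big(\xi\tr(\nu x)-\zeta\tr(\nu x^2)\big)dx\,d\xi\,d\zeta.$$
Integrating first over $|\xi|,|\zeta|\leq q^i$, we see that $\mathfrak S$ is a positive multiple of
$$\lim_{i\to\infty}q^{2i}\Vol\{x\in O_E:\tr(\nu x),\ \tr(\nu x^2)\in\varpi^iO_F\}.$$
The hyperplane $\tr(\nu x)=0$ has dimension at least $5$, so the quadratic form $\tr(\nu x^2)$ has a nontrivial zero $x\in O_E$ on it. Since $\tr\nu\neq0$, we have $x\notin\F_v$. So the two equations have independent differentials at $x$, and the limit is positive.
\end{proof}

\section{Archimedean places and matrix coefficients}

At an archimedean place we only need one good value of $\nu$. It can be found without any estimate for oscillatory integrals.

\begin{prop}\label{proparch}
Let $v$ be archimedean. The set of $\nu$ for which $\Lambda_v(\nu;\cdot,\cdot)\neq0$ is open and nonempty.
\end{prop}

\begin{proof}
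It is open by continuity. Suppose the Kirillov functions of $W$ and $W'$ have compact support, and put
$$M=\int\limits_{Z\backslash\GL_2(\F_v)}\langle R(h)W,W\rangle\langle R(h)W',W'\rangle dh.$$
By (W1), (W2) and the Cartan decomposition, a matrix coefficient of $\Pi_v$ is $O(\prod_w\|g\|_w^{-3/4})$ when all $|\det g|_w=1$. Here $\|g\|_w$ is the largest absolute value of an entry. In particular $M$ converges absolutely. Write $h=n(x)a(y)\kappa$ and apply Fourier inversion in $x$. This gives
$$M=\int_{\E_v^*}\Lambda_v(\nu;W,W')\,\overline{W(a(\nu))W'(a(-\tr\nu))}\,|\tr\nu|^{-1}d^*\nu.$$
The change in the order of integration is allowed, because $\nu$ is confined to a compact set on which $\tr\nu\neq0$. So it is enough to make $M\neq0$.

Write $\E_v=\F_v[\alpha]$, and let $p$ be the characteristic polynomial of $\alpha$. Let $L$ be the span of $1,\alpha,\alpha^2$. By Euler's formula, the invertible element $1/p'(\alpha)$ lies in the orthogonal complement $L^\perp$ for the trace form. Fix a pure tensor $W_0$ with compactly supported Kirillov function, nonzero at $1/p'(\alpha)$, and fix $W'\neq0$. Take $W=R(g_\delta)W_0$, where $g_\delta=n(\alpha)a(\delta)$ and $\delta\in\F_v^*$ tends to $0$. For $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we have
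$$g_\delta^{-1}hg_\delta=\zxz{a-c\alpha}{\delta^{-1}p_h(\alpha)}{\delta c}{d+c\alpha},\qquad p_h(\alpha)=b+(a-d)\alpha-c\alpha^2.$$

Normalize $|\det h|=1$, and put $r(h)=\max(|b|,|c|,|a-d|)$. By Lagrange interpolation, $|p_h|\gg r(h)$ at all but at most two roots of $p$. Therefore
$$\langle R(h)W,W\rangle\ll(1+r(h)/|\delta|)^{-3(n-2)/4}.$$
The set $\{r(h)\leq r\}$ has volume $O(r^3)$, and $3(n-2)/4>3$. So the range $r(h)>C|\delta|$ contributes to $|\delta|^{-3}M$ an amount which tends to zero as $C\to\infty$, uniformly in $\delta$.

In the remaining range write $h=\exp(\delta Y)$, with $Y\in\mathfrak{sl}_2(\F_v)$ bounded. Then $g_\delta^{-1}hg_\delta\to n(p_Y(\alpha))$, and $Y\mapsto p_Y(\alpha)$ is an isomorphism onto $L$. Hence $|\delta|^{-3}M$ tends to a positive multiple of
$$\int_L\langle R(n(x))W_0,W_0\rangle dx=\int_{L^\perp}|W_0(a(\nu))|^2\,|\nu|_\E^{-1}d\nu>0.\qedhere$$
\end{proof}

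\section{A subfield of large index}

We return to the global setting, with $\E$ a field of degree $n\geq35$. By Proposition \ref{proparch} and weak approximation, there is $\nu_0\in\E^*$ with $\tr\nu_0\neq0$ such that $\Lambda_u(\nu_0;\cdot,\cdot)\neq0$ at all archimedean places $u$. By Proposition \ref{proppeak}, the same holds at all finite places. At almost all places, the spherical vectors give $1+O(q_u^{-2})$ by (W2), with or without absolute values.

So we can choose pure tensors $\phi\in\Pi$ and $f\in\pi$, with Whittaker functions $W$ and $W'$, for which $\prod_u\Lambda_u(\nu_0;W_u,W_u')$ is absolutely convergent and nonzero. After convolving with a factorizable approximate identity, we may assume that $\phi=R(\beta)\phi^\circ$, with $\phi^\circ\in\Pi$ and $\beta\in C_c^\infty(\GL_2(\A_\E))$.

Fix a finite place $v$ which splits completely in $\E$, at which all these data are unramified and $\nu_0$, $\tr\nu_0$ are units. We use the notation of Section 5 at $v$, with $\nu=\nu_0$. Let $\Lambda^v\neq0$ be the above product without its factor at $v$. For $k=3j$, define $\phi_k\in\Pi$ and $f_k\in\pi$ by the formulas (\ref{Wk}). We write $W_k$ and $W_k'$ for their global Whittaker functions.

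\begin{prop}\label{proplarge}
As $j\to\infty$, we have $\I(\phi_k,f_k)=(\mathfrak S\Lambda^v+o(1))\,T^{-3}$.
\end{prop}

We need one estimate for points of small height and another for points of large height.

\begin{lem}\label{lemlow}
Let $h$ be in a fixed Siegel set of $\GL_2(\A)$, with height $t\leq T$. Then
$$\phi_k(h)\ll t^{n/2}T^{-n/6+\epsilon}.$$
\end{lem}

\begin{proof}
Let $e_j$ be the average of $\psi_\E(-\nu_0x)R(n(x))$ over $x\in\varpi^{-j}O_E$. Then $e_k=e_ke_j$ and $\phi_k=R(a(\varpi^k))e_k\phi$. So with $\varphi=R(a(\varpi^k))e_j\phi$,
$$|\phi_k(h)|\leq\int_{O_E}|\varphi(hn(x))|dx.$$
Since $\phi$ is spherical at $v$, the function $e_j\phi$ is invariant under the diagonal matrices congruent to $1$ modulo $\varpi^j$. It is also invariant under $\bar n(c)$ for $c\in\varpi^{2j}O_E$, because $n(-x)\bar n(c)n(x)\in\SL_2(O_E)$ for $x\in\varpi^{-j}O_E$. Thus $\varphi$ is invariant under the group
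$$H_j=\Big\{\zxz{d^{-1}}{0}{c}{d}:d\in1+\varpi^jO_E,\ c\in\varpi^{-j}O_E\Big\}.$$
The set $\Omega=n(O_E)H_j$ has volume $\asymp1$ in $\SL_2(\E_v)$. Let $\Omega'\subset\PGL_2(\A_\E)$ be the image of the product of $\Omega$ with the support of $\beta$ away from $v$. Put $\varphi^\circ=R(a(\varpi^k))e_j\phi^\circ$. Then
$$\phi_k(h)\ll\int_{\Omega'}|\varphi^\circ(hg)|dg.$$

The right side only involves values of $\phi^\circ$ in the region of (W4) with $Y=T^{O(1)}$. We replace $\phi^\circ$ by zero outside this region. It remains spherical at $v$, and now $\|\phi^\circ\|_2\ll T^\epsilon$. The conjugates of $e_j$ by $a(d)$, for $d\in(O_E/\varpi^j)^*$, are mutually orthogonal projections. They send $\phi^\circ$ to vectors of equal norm. Hence $\|\varphi^\circ\|_2\ll q^{-nj/2}T^\epsilon=T^{-n/6+\epsilon}$. The Cauchy--Schwarz inequality on $X_\E$ gives
\begin{equation}\label{CS}
\phi_k(h)\ll T^{-n/6+\epsilon}\Big(\sum_{\gamma\in\PGL_2(\E)}\Vol(\Omega'\cap h^{-1}\gamma h\,\Omega')\Big)^{1/2}.
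\end{equation}

Consider one place $w|v$, so that $\E_w=\F_v$. Suppose $g\in\SL_2(\F_v)$ has bottom row $(c,d)$, and $g\Omega_w$ meets $\Omega_w$. Then $\|g\|=\max(1,|c|)\leq q^j$, and $gn(x)\in\Omega_w$ requires $cx+d\in1+\varpi^jO_F$. So
$$\Vol(\Omega_w\cap g\Omega_w)\ll\begin{cases}1,&\text{if }\|g\|=1,\\ q^{-j-i},&\text{if }\|g\|=q^i,\ 1\leq i\leq j.\end{cases}$$
The set $\{\|g\|=q^i\}$ consists of $O(q^{2i})$ cosets $g\,\SL_2(O_F)$. So the sum of these bounds over all cosets is $O(1)$. It follows that, for a fixed compact set $C\subset\PGL_2(\A_\E)$, the sum in (\ref{CS}) is
$$\ll\max_g\#\{\gamma:h^{-1}\gamma h\in gC\}\leq\#\{\gamma:h^{-1}\gamma h\in C^{-1}C\}.$$
By reduction theory this is bounded by a constant times the height of $h$ in $\GL_2(\A_\E)$, which is $t^n$.
\end{proof}

\begin{lem}\label{lemhigh}
Let $h\in\GL_2(\A)$ have height $t\geq1$. Then
$$\sum_{\nu\in\E^*,\ \nu\notin\F\nu_0}|W_k(a(\nu)h)|\ll t^{-n/2}T^\epsilon.$$
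\end{lem}

\begin{proof}
We may assume that $h=a(y)\kappa$, where $\kappa_v$ is of one of the two kinds in Section 5. Let $z\in\A^*$ be obtained from $y$ by multiplying its component at $v$ by $\varpi^k$, so that $|z|=t/T$. By Lemma \ref{lempeak}, a nonzero term has $\|\nu z_v-\nu_0\|\ll\rho$, and its size is
$$\ll(T\rho)^{-n/2}b(\nu),\qquad b(\nu)=|\nu z_v|_\E^{1/4}\,|W^v(a(\nu z^v)\kappa^v)|.$$
Divide the nonzero terms into ranges $D\leq1+\|\nu z\|_\infty<2D$, for $D=1,2,4,\dots$.

In each range we have $\sum b(\nu)^2\ll D^{-M}T^\epsilon$. Indeed, fix the valuations of $\nu z_v$, which are bounded below. Choose $y'\in\A_\E^*$ equal to $z$ away from $v$, with $\nu y_v'$ a unit. Then $|y'|\gg T^{-n}$, so (W3) bounds the sum of $|W^v|^2$ by $O(D^{-M}T^\epsilon)$. The factor $|\nu z_v|_\E^{1/2}$ makes the sum over the valuations converge.

Next we count the terms in a range. Fix an $\F$-basis of $\E$ whose first element is $\nu_0$. The last $n-1$ coordinates of $\nu$ lie in a box in $\A$ centered at $0$, of volume
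$$V\asymp D^{[\F:\Q]}\rho T/t.$$
The first coordinate lies in a translate of this box. Any such translate contains $O(1+V)$ elements of $\F$. If $\nu\notin\F\nu_0$, one of the last $n-1$ coordinates is nonzero, and the product formula gives $V\gg1$. So the range contains $O(V^n)$ terms.

By the Cauchy--Schwarz inequality, the sum in the lemma is
$$\ll(T\rho)^{-n/2}\sum_DV^{n/2}D^{-M/2}T^\epsilon\ll t^{-n/2}T^\epsilon.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplarge}]
Put $t_0=T^{1/6}$. For large $T$, the set $Z_\A B(\F)\backslash\{\hgt>t_0\}$ embeds in $X_\F$. Its complement is covered by the part of a Siegel set where $t\leq t_0$. The measure in the height variable is $t^{-2}dt$, and $f_k$ is bounded uniformly in $k$. By Lemma \ref{lemlow}, the complement contributes $O(t_0^{n/2-1}T^{-n/6+\epsilon})$.

On the set where $t>t_0$ we insert the Fourier expansion of $\phi_k$. The constant term contributes zero, because $f_k$ is cuspidal. By Lemma \ref{lemhigh}, the terms with $\nu\notin\F\nu_0$ contribute $O(t_0^{-n/2-1}T^\epsilon)$. Both errors are $O(T^{-(n+2)/12+\epsilon})$, which is $o(T^{-3})$ since $n\geq35$.

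The terms with $\nu\in\F^*\nu_0$ unfold to
$$\int\limits_{Z_\A N_\A\backslash\{\hgt>t_0\}}W_k(a(\nu_0)h)\,W_k'(a(-\tr\nu_0)h)\,dh.$$
We can drop the condition on the height at a cost of $o(T^{-3})$, by the absolute bounds in the proof of Proposition \ref{proppeak}. The $\kappa_v$ of the second kind contribute $O(T^{-1-n/2})$ altogether. For the first kind, the integral at $v$ is $O(T^{-3})$ and is supported where $h_v$ has height $T$. So the added region has $\hgt(h^v)\leq t_0/T\to0$, and this is a tail of the absolutely convergent integral $\Lambda^v$. The complete integral is $\Lambda^v\cdot\Lambda_v(\nu_0;W_k,W_k')$, and Proposition \ref{proppeak} finishes the proof.
\end{proof}

\section{Conclusion}

Propositions \ref{propab} and \ref{proplarge} together give our first main result.

\begin{theo}\label{theoA}
Suppose that
\begin{enumerate}
\item[(i)] $\E$ is an \'etale algebra of degree $n\geq3$ over a number field $\F$;
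\item[(ii)] $\E$ is not a field, or there is a field strictly between $\F$ and $\E$, or $n\geq35$;
\item[(iii)] $\Pi$ is a generic representation of $\GL_2(\A_\E)$, and $\pi$ is a cuspidal representation of $\GL_2(\A)$ satisfying {\rm(\ref{central})}.
\end{enumerate}
Then $\I(\phi,f)\neq0$ for some $\phi\in\Pi$ and $f\in\pi$.
\end{theo}

Now let $n=2$. Let $\Pi_1$ be cuspidal and $\Pi_2$ generic. Call a finite place $v$ of $\F$ \emph{good} if it splits in $\E$, both representations are unramified above $v$, and $\Pi_1$ has a nonzero Hecke eigenvalue at one of the two places above $v$. There are infinitely many good places. Indeed, the normalized eigenvalues $\lambda_w$ satisfy $\sum_w|\lambda_w|^2q_w^{-1}=\infty$, by the pole of the Rankin--Selberg $L$-function and (W2). The nonsplit places contribute a finite amount to this sum.

\begin{theo}\label{theoB}
Suppose that
\begin{enumerate}
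\item[(i)] $\E$ is a quadratic \'etale algebra over $\F$;
\item[(ii)] $\Pi_1$ is a unitary cuspidal representation and $\Pi_2$ a generic representation of $\GL_2(\A_\E)$, whose central characters both restrict to $\omega_0^{-1}$ on $\A^*$;
\item[(iii)] $S_0$ is a nonempty finite set of good places.
\end{enumerate}
Then there is a finite set of places $S$ with the following property. For any supercuspidal representations $\tau_v$ of $\GL_2(\F_v)$ with central characters $\omega_{0,v}$, $v\in S_0$, there is a cuspidal representation $\pi$ with central character $\omega_0$, unramified outside $S\cup S_0$, such that
$$\pi_v\simeq\tau_v\ \text{ for }v\in S_0,\qquad\I(\Pi_1,\pi)\neq0,\qquad\I(\Pi_2,\pi)\neq0.$$
\end{theo}

\begin{proof}
Put $\Pi=\overline{\Pi_1}$ and $\Pi'=\Pi_2$. We first define a field $\K$, a character $\omega$, and representations $\V_1,\V_2$ of $\GL_2(\A_\K)$ with equivariant maps $\V_1\to\Sch(\omega)$ and $\V_2\to\Sch(\omega^{-1})$.
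\begin{itemize}
\item If $\E=\F\times\F$, write $\Pi=\pi_1\boxtimes\pi_2$ and $\Pi'=\pi_3\boxtimes\pi_4$. Take $\K=\F$, $\omega=\omega_{\pi_1}\omega_{\pi_3}$, $\V_1=\pi_1\otimes\pi_3$ and $\V_2=\pi_2\otimes\pi_4$. Both maps are multiplication of functions.
\item If $\E$ is a field, take $\K=\E$, $\omega=\omega_\Pi\omega_{\Pi'}$ and $\V_1=\Pi\otimes\Pi'$, mapped by multiplication. Take $\V_2=e\,\mathcal C$ from Proposition \ref{proppoin}, mapped by $\beta\mapsto P_\beta$.
\end{itemize}
Denote the images of vectors in $\V_1$ and $\V_2$ by $\Psi$ and $\Psi'$. Define functionals on $\V=\V_1\otimes\V_2$ by
$$Q=\int_{X_\K}\Psi\Psi',\qquad Q_\chi=\big(\hat\Psi(\chi),\hat\Psi'(\chi^{-1})\big).$$
By Proposition \ref{propcont} for the algebra $\K\times\K$, and by Proposition \ref{proppoin} in the field case, there is a line of characters unramified above $S_0$ on which neither transform is identically zero. We let $\chi$ run over this line. Outside a discrete set, both transforms have nonzero image, and so dense image by irreducibility. Then $Q_\chi\neq0$.

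We claim that $Q_\chi$ factors as $(\otimes_{v\in S_0}Q_{\chi,v})\otimes Q_\chi'$. For $v\in S_0$, write $\Pi_v=\pi_{1,v}\boxtimes\pi_{2,v}$ and $\Pi_v'=\pi_{3,v}\boxtimes\pi_{4,v}$. In the split case the claim follows from the uniqueness of trilinear forms, and $Q_{\chi,v}=\mathcal L_\eta$ with $\eta=\chi_v$. In the field case, let $\eta$ be the component of $\chi$ at the first place above $v$. The relation $\chi(t/\bar t)=\omega(t)$ gives $I(\chi)_v\simeq\sigma_\eta\boxtimes\tilde\sigma_\eta$. By Frobenius reciprocity, invariant pairings between this representation and $\mathcal C_v$ correspond to its $\GL_2(\F_v)$-invariant functionals, which form a one dimensional space. So the claim holds again, with
$$Q_{\chi,v}(\xi\otimes\beta_v)=\int\beta_v(g)\,\mathcal L_\eta(g\xi)\,dg.$$

Fix a pure tensor $\xi^0_{S_0}\otimes\xi'\in\V$ on which $Q_\chi$ is not identically zero. By analyticity, $Q_\chi'(\xi')\neq0$ outside a discrete set of $\chi$. Choose a finite set $S$, disjoint from $S_0$ and containing the archimedean places, outside which $\xi'$ is the standard spherical vector. Enlarge $S$ so that its primes generate the class group of $\K$, and the $S$-units of $\K$ are dense in the units of $\prod_{v\in S_0}\K_v$. This is possible by weak approximation, because that unit group is a finite product of finitely generated pro-$p$ groups. Then (\ref{star}) holds for the places above $S\subset S\cup S_0$. Note that $S$ does not depend on the $\tau_v$.

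Now let the $\tau_v$ be given. Take $x_v\in\Pi_v$ and $x_v'\in\Pi_v'$ from Proposition \ref{prop6j}. By symmetry, that proposition applies whichever of $\pi_{1,v},\pi_{2,v}$ has the nonzero eigenvalue. In the split case put $\xi_v=x_v\otimes x_v'$. In the field case put $\xi_v=x_v\otimes x_v'\otimes\beta_v$. Here $\beta_v$ equals $1$ on a small open compact subgroup $K_v'$ fixing $x_v$ and $x_v'$, and is supported on $Z(\E_v)\GL_2(\F_v)K_v'$. In both cases $Q_{\chi,v}(\xi_v)$ is a nonzero multiple of $\mathcal L_\eta(x_v\otimes x_v')$. So it is nonzero outside a discrete set of $\chi$.

Hence $Q_\chi(\xi_{S_0}\otimes\xi')\neq0$ for some $\chi$. By Lemma \ref{lemsep}, $Q$ is nonzero on the vector obtained from $\xi_{S_0}\otimes\xi'$ by translating its $\V_1$-factor by some element of $\GL_2(\K_S)$. In the field case we then apply (\ref{poin}). In either case we obtain $\phi\in\Pi$ and $\phi'\in\Pi'$, spherical outside $S\cup S_0$ and with components $x_v,x_v'$ at $v\in S_0$, such that
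$$\int_{X_\F}\phi\phi'\neq0.$$

Under $\GL_2(\F_v)$, for $v\in S_0$, the restriction of $\phi$ is $\tau_v$-isotypic and that of $\phi'$ is $\tilde\tau_v$-isotypic. So both restrictions have zero constant term. Having uniform moderate growth, they are rapidly decreasing. By Parseval's identity in the cuspidal spectrum, there is a cuspidal $\pi$ such that $\phi$ has a nonzero component in $\pi$, and $\phi'$ has one in $\bar\pi$. This $\pi$ has the required local components. Moreover $\I(\Pi,\bar\pi)\neq0$ and $\I(\Pi',\pi)\neq0$. Taking the complex conjugate of the first statement gives $\I(\Pi_1,\pi)\neq0$.
\end{proof}

For cuspidal $\Pi$, Ichino's formula \cite[Theorem 1.1]{Ichino} writes $|\I(\phi,f)|^2$ as $L(\As\Pi\times\pi,1/2)$ times a finite quantity. When $\Pi=\pi_1\boxtimes\pi_2$, this $L$-value is $L(\pi_1\times\pi_2\times\pi,1/2)$. There are infinitely many supercuspidal representations with a given central character, so we obtain the following.

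\begin{cor}
If $\Pi_1$ and $\Pi_2$ are both cuspidal, the infinitely many $\pi$ given by Theorem \ref{theoB} satisfy
$$L(\As\Pi_1\times\pi,1/2)\,L(\As\Pi_2\times\pi,1/2)\neq0.$$
In particular, let $\pi_1,\dots,\pi_4$ be unitary cuspidal representations of $\GL_2(\A)$ with $\omega_{\pi_1}\omega_{\pi_2}=\omega_{\pi_3}\omega_{\pi_4}=\omega_0^{-1}$. There are infinitely many cuspidal $\pi$ with central character $\omega_0$, unramified outside a fixed finite set, such that
$$L(\pi_1\times\pi_2\times\pi,1/2)\,L(\pi_3\times\pi_4\times\pi,1/2)\neq0.$$
\end{cor}

If instead $\Pi_2$ is induced from Hecke characters $\chi_1,\chi_2$ of $\E$, then \cite[Corollary 4.4]{Hu} gives $L(\As\Pi_1\times\pi,1/2)L(\pi_\E\otimes\Omega,1/2)\neq0$ for the same $\pi$.

\end{document}
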